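# EFFICIENT BAYESIAN INFERENCE FOR THE QUANTILE REGRESSION PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Bernstein–von Mises theorem for the entire coefficient curve of the linear quantile regression model, using its exact likelihood. The prior is a random spline whose quantile planes do not cross. It need not depend on the sample size, and it requires no knowledge of the tails, which may be heavy, light or bounded. The centred posterior process and the posterior median curve have the same Gaussian limit, so that simultaneous credibility bands are asymptotically exact confidence bands. This limit attains the semiparametric information bound. For nondegenerate designs outside the location–scale case, every slope at every quantile level is estimated with strictly smaller variance than by the optimally weighted Koenker–Bassett estimator, and the gain can be arbitrarily large.

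**Keywords:** Bayesian quantile regression; Bernstein–von Mises theorem; Comparison distribution; Credibility bands; Quantile process; Semiparametric efficiency; Spline priors.

## 1. Introduction and summary

Suppose that $(X_1,Y_1),\ldots,(X_n,Y_n)$ are i.i.d., with $X_i\in\mathbb R^p$, and that all conditional quantiles of the response are linear in the covariates,
$$Q(\tau\mid x)=x^\top\beta(\tau),\qquad 0<\tau<1. \tag{1}$$
The curve $\beta$ determines the conditional distribution, so a prior for $\beta$ leads to a genuine posterior. We ask whether its credibility bands are valid in the frequentist sense, and whether it uses all the information in (1).

Without covariates, Hjort and Petrone (2007) settle this for the Dirichlet process prior. Their posterior quantile process has the limit $q(\tau)W^0(\tau)$ of the sample quantile process, with $q$ the quantile density and $W^0$ a Brownian bridge. They also give Bayes estimators for regression with parallel quantile planes, without a limit theory.

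For non-parallel planes, the frequentist standard is the regression quantile of Koenker and Bassett (1978). With optimal weights it is efficient when (1) is assumed at a single level (Newey and Powell, 1990). Much Bayesian work uses the asymmetric Laplace working likelihood of Yu and Moyeed (2001), whose posterior variance needs correction (Yang, Wang and He, 2016). Posterior normality at finitely many levels is known for empirical likelihood (Yang and He, 2012).

Priors for the whole curve have been developed by Reich, Fuentes and Dunson (2011), Tokdar and Kadane (2012), Yang and Tokdar (2017) and Das and Ghosal (2017). Rodrigues, Dortet-Bernadet and Fan (2019) build one from the quantile pyramids of Hjort and Walker (2009). Posterior consistency is available for some of these constructions, but we know of no result giving the limit distribution. On the frequentist side, Chen, Lin, Wang and Ying (2017) derive efficient scores, also for the full model (1), and show that pooling across levels improves on regression quantiles. Their estimator uses finitely many levels. We know of no earlier estimator proved to attain the bound for the whole curve.

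The paper is arranged as follows. Section 2 describes the model and the prior. Section 3 identifies the efficient limit process and compares it with regression quantiles. Section 4 states the Bernstein–von Mises theorem, which is proved in Section 5. Section 6 has some concluding remarks, and three of the longer proofs are placed in the Appendix.

## 2. The model and the prior

### 2.1. The likelihood

We use the logit of the quantile level as index. Write
$$\tau=\Lambda(t)=\frac{e^t}{1+e^t},\qquad \lambda(t)=\Lambda'(t)=\tau(1-\tau),\qquad b(t)=\beta(\tau).$$
Primes denote derivatives in $t$, and dots derivatives in $\tau$. Model (1) says that $Y=X^\top b(T)$, with $T$ standard logistic and independent of $X$. The conditional density is
$$f_b(y\mid x)=\frac{\lambda(t_b)}{x^\top b'(t_b)},\qquad\text{where } t_b=t_b(x,y)\text{ solves } x^\top b(t_b)=y. \tag{2}$$
The distribution of $X$ is unknown, but drops out of the posterior. Let $P_b$ be the law of $(X,Y)$. The true quantities are written $b_0,f_0,F_0,Q_0,P_0$, and we put $s(t)=|b_0'(t)|$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

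**Condition A.** The vector $X$ lies in a known compact set $\mathcal X$, on which the first coordinate is 1, and $\mathrm E XX^\top$ is nonsingular. The curve $b_0$ has four continuous derivatives, and for all $t\in\mathbb R$ and $x\in\mathcal X$,
$$x^\top b_0'(t)\ge c\,s(t)>0,\qquad |b_0^{(j)}(t)|\le C\,s(t)\quad(j=2,3,4).$$

For $p=1$ and $j=2$ this is the tail condition of Csörgő and Révész (1978). Condition A allows $\beta_0=\gamma_0+\sum_j\gamma_jQ_j$, a finite sum with $x^\top\gamma_j>0$ on $\mathcal X$ for $j\ge1$, where the $Q_j$ are normal, Student, gamma or beta quantile functions. Thus the response may have no moments, or may have end points that depend on $x$. We shall often use that $\log s$ and $\log\lambda$ are Lipschitz.

### 2.2. A prior with non-crossing quantiles

Let $B$ be the cubic B-spline with knots $-2,\ldots,2$. For an integer resolution $k\ge3$, put $J=k\lceil\log^2k\rceil$ and $M=\exp(\log^3k)$. Given $\theta_{-J},\ldots,\theta_J\in\mathbb R^p$, continue the sequence linearly in both directions and set
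$$b(t)=\sum_j\theta_jB(kt-j),\qquad v_j=k(\theta_j-\theta_{j-1}).$$
Then $b'$ is the quadratic spline with B-spline coefficients $v_j$. The parameter set is
$$\Theta_k=\{\theta:\ |\theta_j|\le M\text{ for }|j|\le J,\ \ x^\top v_j\ge1/M\text{ for all }j\text{ and all }x\in\mathcal X\}.$$
On this convex set, $x^\top b$ increases from $-\infty$ to $\infty$ for every $x\in\mathcal X$. Ordered B-spline coefficients were used for this purpose by Das and Ghosal (2017).

**Condition B.** Given $k$, the vector $\theta$ has a prior density $\pi_k$ on $\Theta_k$. With $L_k=Ck(\log k)^C$, it satisfies $\pi_k\ge e^{-L_k}$ and
$$|\log\pi_k(\tilde\theta)-\log\pi_k(\theta)|\le L_k\rho$$
whenever $\rho\le\frac12$, $\tilde\theta_{-J}=\theta_{-J}$ and $|\tilde v_j-v_j|\le\rho|v_j|$ for all $j$. In addition, one of the following holds.

* *Random resolution.* The prior probability of each $k\ge3$ lies between $e^{-L_k}$ and $Ce^{-ck}$, and $b_0$ is not a polynomial in $t$ of degree at most three.
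* *Deterministic resolution.* We have $k=\lceil n^\nu\rceil$ for some $\frac17\le\nu<\frac16$.

The uniform density on $\Theta_k$ qualifies, as does the density proportional to $\prod_{-J<j\le J}|v_j|^{-p}$. Combined with a geometric distribution for $k$, either gives a single prior for all sample sizes.

## 3. The information bound

### 3.1. Scores and the limit process

Differentiating (2) shows that the derivative of $\log f_b(y\mid x)$ in the direction $h$ is $S_bh(t_b,x)$, where
$$S_bh(t,x)=-\frac1{\lambda(t)}\Bigl(\lambda\,\frac{x^\top h}{x^\top b'}\Bigr)'(t). \tag{3}$$
Write $S_0$ for $S_{b_0}$, and put
$$w(t,x)=\frac{\lambda(t)\,x}{x^\top b_0'(t)}=f_0(Q_0(\tau\mid x)\mid x)\,x,\qquad g_h(\tau,x)=w(t,x)^\top h(t).$$
Then $S_0h=-\dot g_h$, and the Fisher information is
$$\|h\|^2=\mathrm E\{S_0h(T,X)\}^2=\mathrm E\int_0^1\dot g_h(\tau,X)^2\,d\tau. \tag{4}$$

For an interval $A$, define
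$$N_A(h)^2=\int_A(|h|^2+|h'|^2)\,\frac{\lambda}{s^2}\,dt.$$
Let $H$ consist of the locally absolutely continuous $h:\mathbb R\to\mathbb R^p$ with $N_{\mathbb R}(h)<\infty$, and write $h^*=\lambda h/s$. By Cauchy–Schwarz,
$$|h^*(t_2)-h^*(t_1)|\le C|\tau_2-\tau_1|^{1/2}N_{[t_1,t_2]}(h),\qquad |h^*|\le C\lambda^{1/2}N_{\mathbb R}(h). \tag{5}$$
For the second bound, note that the first gives limits of $h^*$ at $\pm\infty$, and these vanish because $\int|h^*|^2/\lambda\,dt<\infty$.

Condition A gives $\|h\|\le CN_{\mathbb R}(h)$. Differentiating $x^\top h=g_h\,x^\top b_0'/\lambda$ gives in the other direction
$$(|h|^2+|h'|^2)/s^2\le C\,\mathrm E(\dot g_h^2+g_h^2/\lambda^2). \tag{6}$$
Since $g_h$ vanishes at $\tau=0$ and $1$, Hardy's inequality yields $\int g_h^2\lambda^{-2}d\tau\le16\int\dot g_h^2\,d\tau$. Thus $\|\cdot\|$ and $N_{\mathbb R}$ are equivalent. With the inner product of (4), $H$ is a Hilbert space in which smooth compactly supported curves are dense.

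For $a\in\mathbb R^p$, let $G_{t,a}\in H$ represent the functional $h\mapsto a^\top h^*(t)$. Let $W$ be the zero-mean Gaussian process on $H$ whose covariance is the inner product. Our limit process $Z=sZ^*/\lambda$ is defined by
$$a^\top Z^*(t)=W(G_{t,a}).$$
By (5), $Z^*$ has a version that is continuous in $\tau\in[0,1]$. The empirical counterpart of $W$ is
$$W_n(h)=n^{-1/2}\sum_{i=1}^nS_0h(T_i,X_i),$$
which has mean zero and variance $\|h\|^2$.

For smooth compactly supported $h$, the submodel $b_0+uh$ has fixed support, and its log-density has two bounded derivatives in $u$ near zero. It is therefore locally asymptotically normal, with information $\|h\|^2$. The convolution theorem (van der Vaart and Wellner, 1996, Section 3.11) then applies. On a compact interval, the limit of any estimator of $b$ that is regular along these submodels is distributed as $Z$ plus an independent process.

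### 3.2. Comparison with regression quantiles

Let $\Gamma(t)$ be the covariance matrix of $Z(t)$. The optimally weighted regression quantile at level $\tau$ has limiting covariance matrix
$$V(t)=\tau(1-\tau)\{\mathrm E\,w(t,X)w(t,X)^\top\}^{-1}.$$
We call the model *location–scale* if all the vectors $b_0'(t)$ are parallel. In that case (4) shows that $Z=(\mathrm Eww^\top)^{-1/2}W^0(\tau)$, with $W^0$ a vector of independent Brownian bridges, so $\Gamma=V$. For $p=1$ this is the limit found by Hjort and Petrone.

**Proposition 1.** *Assume Condition A.*

*(i) The matrix $V(t)-\Gamma(t)$ is nonnegative definite.*

*(ii) Suppose that the model is not location–scale, and that no nonzero quadratic form in $X$ vanishes almost surely. Then $a^\top\Gamma(t)a<a^\top V(t)a$ for every $t$ and every $a\ne0$ with $a_1=0$.*

*(iii) The ratio of these two variances can be arbitrarily small.*

*Proof.* The quantity $z^\top\Gamma(t)^{-1}z$ is the minimum of $\|h\|^2$ subject to $h(t)=z$. For such $h$,
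$$\|h\|^2\ge\frac{\mathrm E\,g_h(\tau,X)^2}{\tau(1-\tau)}=z^\top V(t)^{-1}z.$$
This proves (i).

Equality requires $g_h(\cdot,X)$ to be linear on both sides of $\tau$. Choose $t_1$ with $b_0'(t_1)$ not parallel to $b_0'(t)$. Equality then gives
$$\{X^\top h(t_1)\}\{X^\top b_0'(t)\}=c\,\{X^\top z\}\{X^\top b_0'(t_1)\}$$
almost surely, and hence as an identity between polynomials. By unique factorisation, $z$ is parallel to $b_0'(t)$. If $a^\top\Gamma a=a^\top Va$ for some $a\neq0$, then $z=Va=\Gamma a$ is a case of equality. So $a$ is parallel to $(\mathrm Eww^\top)b_0'=\lambda\,\mathrm Ew$, whose first coordinate is positive. This proves (ii).

For (iii), take $X=(1,U)$ with $U$ uniform on $[-1,1]$, and $b_0'=(1,\rho)$ with $\rho(t)=\frac12\sin\kappa t$. Put $\zeta=U/(1+U\rho)$ and $d=\lambda(h_2-\rho h_1)$. Then
$$\partial g_h/\partial t=(\lambda h_1)'+d'\zeta-d\rho'\zeta^2.$$
The Gram matrix of $1,\zeta,\zeta^2$ is uniformly positive definite for $|\rho|\le\frac12$, so
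$$\|h\|^2\ge c\int_0^{1/\kappa}(d'^2+\kappa^2d^2)\,dt\ge c\kappa\,d(0)^2\ge c\kappa\,h_2(0)^2.$$
Thus $\Gamma_{22}(0)\le C/\kappa$, whereas $V(0)$ does not depend on $\kappa$. ∎

## 4. The Bernstein–von Mises theorem

Convergence of posterior distributions will mean that the bounded Lipschitz distance to the limit tends to zero in probability. To reach all quantile levels at once we also use the centred comparison distribution, in the sense of Parzen (1979),
$$D_b(t,x)=F_0(x^\top b(t)\mid x)-\Lambda(t).$$
Let $\hat b(t)$ be the coordinatewise posterior median of $b(t)$.

**Theorem.** *Assume Conditions A and B. There are data-dependent curves $\Delta_n\in H$ such that $\Delta_n^*\to_dZ^*$ in the supremum norm on $\mathbb R$ and $a^\top\Delta_n^*(t)=W_n(G_{t,a})+o_p(1)$ for each $t$ and $a$. For these curves and every compact interval $A$, the following hold.*

*(i) The posterior distribution of $\sqrt n(b-b_0)-\Delta_n$ converges to that of $Z$ in $C(A)^p$.*

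*(ii) The posterior distribution of $\sqrt nD_b-w^\top\Delta_n$ converges to that of $w^\top Z$, in the supremum norm on all of $\mathbb R\times\mathcal X$.*

*(iii) Uniformly on $A$, $\sqrt n(\hat b-b_0)=\Delta_n+o_p(1)$. Hence, in $C(A)^p$,*
$$\sqrt n(b-\hat b)\mid\mathrm{data}\ \to_d\ Z\qquad\text{and}\qquad\sqrt n(\hat b-b_0)\ \to_d\ Z.$$

By Le Cam's third lemma, the linear expansion makes $\hat b$ regular, and it is therefore efficient. Part (ii) implies that $\sup_{x,y}|F_b(y\mid x)-F_0(y\mid x)|$ is of order $n^{-1/2}$ under the posterior.

**Corollary.** *Let $|\cdot|_\circ$ be a continuous seminorm on $C(A)^p$, not identically zero. Let $c_n$ be the posterior $(1-\alpha)$-quantile of $|b-\hat b|_\circ$. Then $\Pr\{|b_0-\hat b|_\circ\le c_n\}\to1-\alpha$.*

*Proof.* The restrictions of curves in $H$ are dense in $C(A)^p$, so $Z$ has full support and $|Z|_\circ$ has a continuous, strictly increasing distribution function on $[0,\infty)$. Now apply (iii). ∎

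For example, $|h|_\circ=\sup_{t\in A,\,x\in\mathcal X}|x^\top h(t)|$ gives a band for the conditional quantiles that is simultaneous over levels and covariate values. It needs no sandwich correction and no separate density estimate.

## 5. Large-sample analysis

The general plan is the familiar one of posterior contraction followed by a quadratic expansion; see Ghosal (2000), Castillo and Nickl (2014) and Castillo and Rousseau (2015). Two features need separate treatment here. The posterior need not locate $b$ in the far tails, so we condition on the tail coefficients and then show by convexity that they have little influence. Also, a random dimension can bias functionals, as Rivoirard and Rousseau (2012) showed. We exclude this by a lower bound for $k$ and a pointwise bound for the spline projection.

### 5.1. Notation and spline bounds

Put $m=\lceil n^\nu\rceil$, with $\nu=\frac17$ when the resolution is random. We write $u\lesssim v$ if $u\le C(\log n)^Cv$ for all large $n$. Fix $0<\gamma<1-6\nu$ and define
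$$\varepsilon=(m/n)^{1/2}(\log n)^{c_1},\qquad\delta=m^{-1}n^{-\gamma},\qquad\eta=\varepsilon/\delta^{1/2},\qquad R=\lceil\log(1/\delta)\rceil.$$
Let $\mathcal K$ be the set of integers between $m(\log n)^{-c_0}$ and $m(\log n)^{c_0}$. We first take $c_0$ large and then $c_1$ large. The quantities
$$m^2\eta,\qquad\sqrt n\,\varepsilon\delta^{1/2},\qquad\sqrt n\,\varepsilon m^{-7/12} \tag{7}$$
all tend to zero at a polynomial rate.

Let $I=[-R-1,R+1]$ and $e=b-b_0$. Let $\tilde e$ be $e$ multiplied by a cut-off function that equals 1 on $[-R,R]$ and falls linearly to 0 at the ends of $I$. Let $H_k\subset H$ be spanned by the curves $aB(k\,\cdot-j)$ with support in $[-R,R]$, and let $\mathrm{pr}_k$ be the orthogonal projection onto $H_k$. For a constant $K$, let $\mathcal B_k(K)$ be the convex set of $b$ with $\theta\in\Theta_k$ and $N_I(e)\le K\varepsilon$.

We use two standard facts about splines with equally spaced knots (de Boor, 2001). On a knot interval rescaled to unit length, all norms on cubic polynomials are equivalent. B-spline coefficients are bounded by a constant times the size of the spline on their supports.

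The coefficients $\theta_j^\circ=b_0(j/k)-b_0''(j/k)/(6k^2)$ reproduce cubic polynomials. By Taylor's formula the spline $b_k=\sum_j\theta^\circ_jB(k\,\cdot-j)$ therefore satisfies
$$|b_k^{(i)}-b_0^{(i)}|\le Ck^{i-4}s\qquad(i=0,1,2). \tag{8}$$
For $k\in\mathcal K$ and $h\in H_k$, (5) and the norm equivalence give
$$|h|/s\lesssim\delta^{-1/2}\|h\|,\qquad|h'|/s\lesssim(m/\delta)^{1/2}\|h\|. \tag{9}$$
Since $k^{-3}\lesssim\varepsilon$, the same reasoning applies to $e=(b-b_k)+(b_k-b_0)$. Every spline $b$ of resolution $k\in\mathcal K$ with $N_I(e)\le K\varepsilon$ satisfies, on $I$,
$$\frac{|e|}s\lesssim\eta,\qquad\frac{|e'|}s\lesssim m^{1/2}\eta,\qquad\frac{|e''|}s\lesssim m^{3/2}\eta,\qquad\int_I|e''|^2\frac\lambda{s^2}\,dt\lesssim m^2\varepsilon^2. \tag{10}$$

### 5.2. Concentration and normality given the tails

The next two results are proved in the Appendix.

**Proposition 2.** *The posterior probability of the following event tends to one in probability: $k\in\mathcal K$, $b\in\mathcal B_k(1)$, and $|D_b(t,x)|\le C\varepsilon\delta^{1/2}$ for all $|t|\ge R$ and $x\in\mathcal X$.*

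**Proposition 3.** *Fix $K$. With probability tending to one, for all $k\in\mathcal K$, $b\in\mathcal B_k(K)$ and $h\in H_k$, we have $|W_n(h)|\le\sqrt n\,\varepsilon\|h\|$ and*
$$\Bigl|n^{-1/2}\sum_{i=1}^nS_bh(t_b(X_i,Y_i),X_i)-W_n(h)+\sqrt n\langle\tilde e,h\rangle\Bigr|\lesssim m^{3/2}\eta\,\|h\|. \tag{11}$$

Let $\xi_k\in H_k$ represent the restriction of $W_n$ to $H_k$, and put
$$z=\sqrt n\,\mathrm{pr}_k\tilde e-\xi_k.$$

**Proposition 4.** *The posterior distribution of $(k,z)$ is within $o_p(1)$ in total variation of a distribution under which $k\in\mathcal K$ and, given $k$, the vector $z$ is standard normal on $H_k$.*

*Proof.* Work on the event of Proposition 3. By a *slice* we mean an affine space $b^\circ+H_k$ with $k\in\mathcal K$ and $b^\circ\in\mathcal B_k(1)$. Within a slice only coefficients with $|j|<kR<J-1$ vary, and $z$ is an affine coordinate.

Every $b\in\mathcal B_k(1)$ has $\|z\|\le K_1\sqrt n\,\varepsilon$ for a constant $K_1$. Let $\mathcal E$ be the set of points, in all slices, that satisfy this bound. By Proposition 2 its posterior probability tends to one.

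For $b\in\mathcal E$ in the slice of $b^\circ$ we have $\|b-b^\circ\|\le2K_1\varepsilon$, so $N_I(e)\le K\varepsilon$ for a constant $K$. By (8) and (10), each $v_j$ that varies in the slice is within $\lesssim s(j/k)m^{1/2}\eta$ of
$$k(\theta_j^\circ-\theta_{j-1}^\circ)=b_0'(j/k)+O(s(j/k)/k).$$
The varying coefficients thus satisfy $x^\top v_j\ge n^{-C}$ and $|\theta_j|\le n^C$. Since $M$ grows faster than any power of $n$, we conclude that $b\in\mathcal B_k(K)$. By Condition B, $\log\pi_k$ varies by $\lesssim m^{3/2}\eta=o(1)$ over the part of the slice in $\mathcal E$.

Integrate (11) along the segment from $b^\circ$ to $b$. For the log-likelihood $\ell_n$ this gives
$$\bigl|\ell_n(b)-\ell_n(b^\circ)+\tfrac12\|z(b)\|^2-\tfrac12\|z(b^\circ)\|^2\bigr|\lesssim m^{3/2}\eta\sqrt n\,\varepsilon\lesssim m^2\eta.$$
Conditionally on $\mathcal E$ and on the slice, $z$ therefore has density proportional to $\exp\{-\frac12\|z\|^2+o(1)\}$ on the ball of radius $K_1\sqrt n\,\varepsilon$, with a uniform $o(1)$. This ball has standard normal probability tending to one, because $\dim H_k=o(n\varepsilon^2)$. ∎

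### 5.3. From the projection to the curve

It remains to compare $\mathrm{pr}_k\tilde e$ with $\tilde e$ pointwise. The first step shows that the least favourable directions carry little information in the tails.

**Proposition 5.** *For $|a|=1$ and $0<\omega\le1$, let $G\in H$ represent the average of $a^\top h^*$ over $[t-\omega,t+\omega]$. Then, uniformly in $t$, $a$, $\omega$ and $k\in\mathcal K$,*
$$\|G-\mathrm{pr}_kG\|\le C(k^{-1}\omega^{-1/2}+\delta^{1/2}). \tag{12}$$

*Proof.* By (5), $\|G\|\le C\lambda(t)^{1/2}$. This settles the case $|t|\ge R-5$, so suppose $|t|<R-5$.

We first bound $G''$. Expanding (3) gives
$$\langle h,G\rangle=\int\{h'^\top(A_0G'+A_1G)+h^\top(A_1G'+A_2G)\}\,dt, \tag{13}$$
where
$$A_j=\lambda\,\mathrm E\Bigl\{\Bigl(\frac{\lambda'}\lambda-\frac{X^\top b_0''}{X^\top b_0'}\Bigr)^j\frac{XX^\top}{(X^\top b_0')^2}\Bigr\}.$$
The $A_j$ and their derivatives are $O(\lambda/s^2)$, and the eigenvalues of $A_0$ are at least $c\lambda/s^2$. The defining equation for $G$ is thus a second order differential equation, and it yields
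$$|G''|\le C(|G|+|G'|+s\,\omega^{-1}1_{[t-\omega,t+\omega]}).$$
Hence $\int|G''|^2\lambda/s^2\le C/\omega$.

For the tails, write $g=g_G$, $\mu(u)=\mathrm E\,g(u,X)^2$ and $\tau_1=\Lambda(t-1)$. If $\varphi$ is a smooth scalar function of the level with compact support in $(0,\tau_1)$, then $\langle\varphi G,G\rangle=0$. By (4) this says that
$$\ddot\mu=2\,\mathrm E\dot g^2\qquad\text{on }(0,\tau_1).$$
Cauchy–Schwarz gives $\dot\mu^2\le2\mu\ddot\mu$, so $\mu^{1/2}$ is convex there. It vanishes at zero, and by (5),
$$\mu(\tau_1)^{1/2}\le C\lambda(t)^{1/2}\|G\|\le C\tau_1.$$
Therefore $\mu(u)\le Cu^2$ on $(0,\tau_1)$. As $\mu$ is convex and nondecreasing, we get for $u\le\tau_1/2$
$$\int_0^u\mathrm E\dot g^2\le\tfrac12\dot\mu(u)\le\frac{\mu(2u)}{2u}\le Cu.$$
By (6), $N_{(-\infty,-R+2]}(G)^2\le C\delta$. The right tail is treated in the same way.

Multiply $G$ by a smooth cut-off that equals 1 on $[-R+2,R-2]$ and vanishes outside $[-R+1,R-1]$. The result $\tilde G$ satisfies $\|G-\tilde G\|\le C\delta^{1/2}$. The spline $\sum_j\tilde G(j/k)B(k\,\cdot-j)$ lies in $H_k$. This approximation scheme is local and reproduces linear functions, so its distance from $\tilde G$ is at most
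$$Ck^{-1}\Bigl(\int|\tilde G''|^2\lambda/s^2\Bigr)^{1/2}\le Ck^{-1}\omega^{-1/2}.\qquad∎$$

By (5), the curve $G$ is within $C\omega^{1/2}$ of $G_{t,a}$. Taking $\omega=1/k$ gives
$$\|G_{t,a}-\mathrm{pr}_kG_{t,a}\|\lesssim m^{-1/2}. \tag{14}$$
This bounds the pointwise projection error by $\varepsilon m^{-1/2}$ up to logarithms, which just fails to be $o(n^{-1/2})$. A local energy estimate, proved in the Appendix, supplies the missing power of $m$.

**Proposition 6.** *For fixed $K$, uniformly over $k\in\mathcal K$ and $b\in\mathcal B_k(K)$,*
$$\sup_t|(\tilde e-\mathrm{pr}_k\tilde e)^*(t)|\lesssim\varepsilon(m^{-7/12}+\delta^{1/2}).$$

### 5.4. Proof of the theorem

By Propositions 2 and 6 and by (7), with posterior probability tending to one,
$$\sqrt n\,\tilde e^*=\xi_k^*+z^*+o(1)\qquad\text{uniformly on }\mathbb R. \tag{15}$$
Here $a^\top\xi_k^*(t)=W_n(\mathrm{pr}_kG_{t,a})$. By Proposition 4 we may take $a^\top z^*(t)=W(\mathrm{pr}_kG_{t,a})$, with $W$ independent of $k$. Put $\Delta_n=\xi_m$, and regard all starred processes as functions of $\tau\in[0,1]$.

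Bernstein's inequality bounds the $L^8$ norm of $W_n(h)$ by
$$C(\|h\|+n^{-1/2}\sup|S_0h|).$$
For $h\in H_k$ the second term is $\lesssim\eta\|h\|$, by (9). Moreover $\|G_{t_1,a}-G_{t_2,a}\|\le C|\tau_1-\tau_2|^{1/2}$ for $|a|=1$, by (5). The increments of $\Delta_n^*$ thus have $L^8$ norm at most $C|\tau_1-\tau_2|^{1/2}$, and Kolmogorov's criterion gives tightness. By (14), $a^\top\Delta_n^*(t)-W_n(G_{t,a})$ tends to zero in mean square. The central limit theorem now gives $\Delta_n^*\to_dZ^*$.

By the same bounds and (14), the increments of $\xi_k^*-\Delta_n^*$ and of $z^*-Z^*$ have, for each $k\in\mathcal K$, $L^8$ norms
$$\lesssim\min\{|\tau_1-\tau_2|^{1/2},m^{-1/2}\}+\eta|\tau_1-\tau_2|^{1/2}\lesssim m^{-1/4}|\tau_1-\tau_2|^{1/4}.$$
These processes vanish at $\tau=0$. Kolmogorov's chaining bound shows that their suprema have eighth moments $\lesssim m^{-2}$. Since $\mathcal K$ has $\lesssim m$ elements, the suprema tend to zero in probability simultaneously for all $k\in\mathcal K$. Thus (15) gives
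$$\sqrt n\,\tilde e^*-\Delta_n^*\mid\mathrm{data}\ \to_d\ Z^* \tag{16}$$
in the supremum norm. On $A$ we have $\tilde e=e$ for large $n$, and $s/\lambda$ is bounded. This proves (i).

For $|t|\le R$, Taylor's formula and (5) give
$$D_b=w^\top e+O(\lambda|e|^2/s^2)=w^\top\tilde e+O(\varepsilon^2).$$
For $|t|\ge R$, both $D_b$ and $w^\top\tilde e$ are $O(\varepsilon\delta^{1/2})$, by Proposition 2 and (5). Hence $\sqrt nD_b=\sqrt n\,w^\top\tilde e+o(1)$ uniformly. Since $|w^\top h|\le C|h^*|$, part (ii) follows from (16).

For (iii), fix $u>0$. The variances of the coordinates $Z_l(t)$ are bounded on $A$, so $\Pr\{Z_l(t)\ge u/2\}\le\frac12-c$. Apply (i) to a Lipschitz function of one coordinate that lies between the indicators of $[u,\infty)$ and $[u/2,\infty)$. With probability tending to one, simultaneously for all $t\in A$ and all $l$, the event
$$\sqrt n\{b_l(t)-b_{0,l}(t)\}-\Delta_{n,l}(t)\ge u$$
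has posterior probability below $\frac12$. The same holds for the event that this quantity is at most $-u$. Its posterior median therefore lies in $[-u,u]$. ∎

## 6. Concluding remarks

*Why no smoothing parameter is needed.* Cubic splines cannot approximate a smooth non-polynomial curve faster than $k^{-4}$. This classical saturation property forces the posterior to choose $k$ of order $n^{1/7}$, up to logarithms, and $k^{-4}$ is then negligible compared with $n^{-1/2}$. Saturation thus plays the part of the self-similarity assumptions used for adaptive confidence bands (Giné and Nickl, 2010).

*Shift functions.* For two covariate values $x$ and $\tilde x$, Doksum's shift function is $\tilde x^\top b(t_b(x,y))-y$. The theorem and the delta method for inverse maps give it the posterior and sampling limit
$$\tilde x^\top Z(t)-\frac{\tilde x^\top b_0'(t)}{x^\top b_0'(t)}\,x^\top Z(t),\qquad y=x^\top b_0(t),\quad t\in A.$$
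This is the regression counterpart of the two-sample result of Hjort and Petrone.

*What is not covered.* We assume that (1) holds at all levels, that $p$ is fixed, and that $b_0$ has four derivatives. We do not claim that four is the least possible number. When $b_0$ is a polynomial of degree at most three, as for logistic location–scale errors, our result requires the deterministic resolution.

*Other priors.* The proof uses that a spline can be changed on $[-R,R]$ without moving its tails, and that it has two continuous derivatives. It does not apply as it stands to the Gaussian process priors of Yang and Tokdar (2017), or to piecewise linear quantile pyramids, whose likelihood jumps as the knots cross the data.

## Appendix: various proofs

*Proof of Proposition 2.* There are four steps.

*Step 1: the marginal likelihood.* Take $k=m$, and let $\mathcal U$ be the set of $\theta$ with $|\theta_j-\theta_j^\circ|\le1/M$ for $|j|\le J$. On the relevant range, $|\log s|\le C\log^2m$. Hence $\mathcal U\subset\Theta_m$ for large $n$, and its prior probability satisfies $-\log\Pi(\mathcal U)\lesssim m$.

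Let $\Omega=\{(x,x^\top b_0(t)):x\in\mathcal X,\ |t|\le2\log n\}$. For $\theta\in\mathcal U$, (8) shows that on $\Omega$
$$t_b=t+O(m^{-4}),\qquad f_b/f_0=1+O(m^{-3}).$$
Both $P_0$ and $P_b$ give $\Omega$ probability $1-O(n^{-2})$. Let $\psi$ be the prior average over $\mathcal U$ of $1_\Omega\log(f_b/f_0)$. Then $|\psi|\le Cm^{-3}$, and expanding the logarithm gives $\mathrm E\psi\ge-Cm^{-6}$.

As $nm^{-6}\le m$, Chebyshev's inequality gives $\sum_i\psi(X_i,Y_i)\ge-Cm$ with probability tending to one. All observations lie in $\Omega$ with probability tending to one. On these events Jensen's inequality yields
$$-\log\int\prod_{i=1}^n\frac{f_b}{f_0}(Y_i\mid X_i)\,d\Pi\lesssim m. \tag{A1}$$

*Step 2: Hellinger contraction.* By (A1) and the exponential tail of the prior for $k$, the posterior concentrates on $k\lesssim m$. Along a segment in $\Theta_k$ between points at maximum distance $d$, the score (3) is bounded by $Cdk^3M^3(1+|t|)$. The Hellinger distance between the end points is then at most $Cdk^3M^3$. The remaining models can therefore be covered by $\mathcal N$ Hellinger balls of radius $1/n$, with $\log\mathcal N\lesssim m$.

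For $\varepsilon_0\ge4/n$ there is then a test with error probability at most $\mathcal Ne^{-cn\varepsilon_0^2}$ under $P_0$, and at most $e^{-cn\varepsilon_0^2}$ under members of these models farther than $\varepsilon_0$ from $P_0$ (Ghosal, Ghosh and van der Vaart, 2000, Section 7). With (A1) and Fubini's theorem, this shows that for some $\varepsilon_0\lesssim(m/n)^{1/2}$ the posterior concentrates on
$$\mathrm E\,d_X^2\le\varepsilon_0^2,\qquad\text{where } d_x^2=\int\{f_b(y\mid x)^{1/2}-f_0(y\mid x)^{1/2}\}^2dy.$$
Fix such a $b$, with $k\lesssim m$, and write $D=D_b$.

*Step 3: values of $e$.* Let $\mathcal X_b=\{x:d_x\le K_0\varepsilon_0\}$. For a large constant $K_0$, Markov's inequality and Condition A give
$$|a|^2\le C\,\mathrm E\{(X^\top a)^2;\ X\in\mathcal X_b\}\qquad\text{for all }a\in\mathbb R^p. \tag{A2}$$
For disjoint sets $A_i$ of responses we have
$$\sum_i\{P_0(A_i\mid x)^{1/2}-P_b(A_i\mid x)^{1/2}\}^2\le d_x^2. \tag{A3}$$

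Suppose $\lambda(t)\ge K_2\varepsilon_0^2$ for a large constant $K_2$; this covers all of $I$. Apply (A3) to the two half-lines that end at $x^\top b(t)$. For $x\in\mathcal X_b$ we obtain $|D|\le C\varepsilon_0\lambda^{1/2}\le\lambda/4$. Consequently
$$x^\top e(t)=Q_0(\tau+D\mid x)-Q_0(\tau\mid x). \tag{A4}$$
At levels within $\lambda/2$ of $\tau$ we have $\dot Q_0\le Cs/\lambda$ and $|\ddot Q_0|\le Cs/\lambda^2$. From (A4) and (A2),
$$|e(t)|\le Cs\,\varepsilon_0\lambda^{-1/2}. \tag{A5}$$

For $K_2$ large, (A5) places $x^\top b(t)$ between $x^\top b_0(t-1)$ and $x^\top b_0(t+1)$, where $f_0\le C\lambda/s$. So $|D|\le C\varepsilon_0\lambda^{1/2}$ for every $x\in\mathcal X$. Where $\lambda<K_2\varepsilon_0^2$, monotonicity gives $|D|\le C\varepsilon_0^2$. This proves the claim about $D_b$. Also, (A5) gives $\int_I|e|^2\lambda/s^2\lesssim\varepsilon_0^2$.

*Step 4: increments of $e$.* Fix a positive integer $q$. Divide $I$ into cells of length $1/(qk)$, and each cell into four equal pieces. The spline $b$ is a cubic on each cell. Write $\nabla$ for the increment over a piece.

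The image of a piece under $x^\top b$ has $P_b(\cdot\mid x)$-probability of order $\lambda/k$, which is much larger than $\varepsilon_0^2$. Its $P_0(\cdot\mid x)$-probability differs from this by $\nabla D$. For $x\in\mathcal X_b$, (A3) and (A4) therefore give
$$\sum_{\text{pieces}}\frac k\lambda(\nabla D)^2\le C\varepsilon_0^2,\qquad|x^\top\nabla e|\le\frac{Cs}\lambda\Bigl(|\nabla D|+\frac{\varepsilon_0\lambda^{1/2}}k\Bigr).$$
There are $\lesssim k$ pieces, so (A2) yields
$$\sum_{\text{pieces}}k\,|\nabla e|^2\lambda/s^2\lesssim\varepsilon_0^2. \tag{A6}$$

Suppose the resolution is random. Some coordinate of $b_0^{(4)}$ is bounded away from zero on a fixed interval. Choose $q$ so that this interval contains at least $k$ cells for every $k$. On each of them the fourth difference of $b$ vanishes, while that of $b_0$ is at least $ck^{-4}$ in size. One of the four pieces must then have $|\nabla e|\ge ck^{-4}$. By (A6), $k^{-6}\lesssim m/n$, that is, $m\lesssim k$. Thus $k\in\mathcal K$ for $c_0$ large. For deterministic resolution this is immediate.

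Finally, $\sigma=b-b_k$ is a cubic on each cell, so $\int_{\text{cell}}|\sigma'|^2\le Ck\sum|\nabla\sigma|^2$, the sum being over its four pieces. With (8) and (A6),
$$\int_I|e'|^2\lambda/s^2\lesssim\varepsilon_0^2+k^{-6}\lesssim m/n.$$
Hence $N_I(e)\le\varepsilon$ for $c_1$ large. ∎

*Proof of Proposition 3.* Let $\|h\|=1$. By (10), $x^\top b'\ge cs$ on $I$, and (3) gives
$$|S_bh-S_0h|\le C\{(|h|+|h'|)|e'|+|h||e''|\}/s^2.$$
Using (9) and (10), we get for every $x$
$$\Bigl\{\int(S_bh-S_0h)^2\lambda\,dt\Bigr\}^{1/2}\lesssim m^{1/2}\eta+\delta^{-1/2}m\varepsilon\lesssim m\eta. \tag{A7}$$

We first compute the mean of the score. Under $P_0$, given $X=x$, the variable $t_b$ has distribution function $\Lambda+D_b$. Put $y=x^\top b_0(t)$ and $u=x^\top e(t)$. Then
$$D_b'=f_0(y+u\mid x)(y'+u')-f_0(y\mid x)y'.$$
By Condition A, the $j$th derivative of $f_0(\cdot\mid x)$ between $y$ and $y+u$ is $O(\lambda/s^{j+1})$ for $j\le2$. Taylor's formula gives, on $I$,
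$$D_b'=-\lambda S_0e+O\{\lambda|e|(|e|+|e'|)/s^2\}. \tag{A8}$$
In particular $t_b$ has conditional density at most $2\lambda$ on $I$. Since $\int S_bh\,\lambda\,dt=0$, the mean of the score is $\mathrm E\int S_bh\,D_b'\,dt$. From (A7), (A8) and Cauchy–Schwarz,
$$|\mathrm E\,S_bh(t_b,X)+\langle\tilde e,h\rangle|\lesssim m\eta\varepsilon.$$
After multiplication by $\sqrt n$ this is $\lesssim m^{3/2}\eta$.

It remains to bound the empirical process indexed by the functions
$$\phi_{b,h}=S_bh(t_b,X)-S_0h(T,X).$$
They vanish unless $t_b$ or $T$ lies in $[-R,R]$, and in that case (10) gives $|t_b-T|\lesssim\eta$, so that $|t_b-T|\le1/k$. Split $\phi_{b,h}$ at $S_0h(t_b,X)$. The first part has $L^2(P_0)$ norm $\lesssim m\eta$, by (A7) and the density bound. The second part is in absolute value
$$\lesssim\eta\sup_{|t-T|\le1/k}(|h|+|h'|+|h''|)/s.$$
By norm equivalence on knot intervals, this also has $L^2(P_0)$ norm $\lesssim m\eta$. Furthermore, $\sup|\phi_{b,h}|\lesssim(m/\delta)^{1/2}$ by (9) and (10).

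The function $\phi_{b,h}$ depends only on the $\lesssim m$ coefficients that determine $b$ and $h$ on $I$. These are bounded by $n^C$. On $I$ we have $x^\top b'\ge n^{-C}$, and $b''$ and $h'$ are Lipschitz with constant $n^C$. Hence $\phi_{b,h}$ is $n^C$-Lipschitz in the coefficients, in the supremum norm. The whole class, including all $k\in\mathcal K$, therefore has a $1/n$-net whose log-cardinality is $\lesssim m$. Bernstein's inequality and a union bound show that, with probability tending to one, the empirical process is uniformly
$$\lesssim m^{1/2}\cdot m\eta+m\,(m/\delta)^{1/2}n^{-1/2}\lesssim m^{3/2}\eta.$$
This proves (11).

The same argument applies to $S_0h$, with a $\frac12$-net of the unit sphere of $H_k$. It gives $|W_n(h)|\lesssim m^{1/2}$, with a power of $\log n$ that does not depend on $c_1$. This is at most $\sqrt n\,\varepsilon$ for $c_1$ large. ∎

*Proof of Proposition 6.* The argument is of the interior-estimate type used for Galerkin methods by Nitsche and Schatz (1974). Put $r=\tilde e-\mathrm{pr}_k\tilde e$. Then $\|r\|\lesssim\varepsilon$ and $r\perp H_k$. For $|t|\ge R-5$ the claim follows from (5), so fix $t$ with $|t|<R-5$.

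On $U=[t-3,t+3]$, let $\|\cdot\|_U$ and $\|\cdot\|_{U,\infty}$ be the ordinary $L^2$ and supremum norms multiplied by $\lambda(t)^{1/2}/s(t)$. On this interval $r=\sigma+(b_k-b_0)$ for a spline $\sigma$. By (5) and (8),
$$\|r\|_{U,\infty}+\|r'\|_U+\|\sigma'\|_U+\|b_k'-b_0'\|_{U,\infty}\lesssim\varepsilon. \tag{A9}$$

Let $u_j$ be the B-spline coefficients of $\sigma'$, and put $\rho=k^{-2/3}$. Let $\varphi$ equal 1 within distance $\rho$ of $t$ and fall linearly to 0 at distance $2\rho$. Consider the quadratic spline with coefficients
$$\varphi(j/k)u_j-\bar u\,1\{t<j/k\le t+1\},\qquad\bar u=k^{-1}\sum_j\varphi(j/k)u_j.$$
These coefficients sum to zero, so the spline is the derivative of some $h\in H_k$ supported in $U$.

The stability of B-splines and Cauchy–Schwarz give
$$k^{-1}\sum_j\varphi(j/k)|u_j|\le C\rho^{1/2}\Bigl(\int_U|\sigma'|^2\Bigr)^{1/2}.$$
This bounds both $\bar u$ and $h$. Also, $\varphi$ varies by at most $C/(k\rho)$ over the support of one B-spline. Hence
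$$\|h\|_{U,\infty}\lesssim\varepsilon\rho^{1/2}=\varepsilon k^{-1/3},\qquad\|h'-\varphi\sigma'\|_U\lesssim\varepsilon\Bigl(\rho^{1/2}+\frac1{k\rho}\Bigr)\lesssim\varepsilon k^{-1/3}. \tag{A10}$$

Now expand $\langle h,r\rangle=0$ as in (13). By (A9) and (A10), the terms containing $h$ or $h'-\varphi\sigma'$ are $\lesssim\varepsilon^2k^{-1/3}$. The terms pairing $\varphi\sigma'$ with $r$ or with $b_k'-b_0'$ obey the same bound, because $\varphi$ has support of length $4\rho$. The only term left is $\int\varphi\,\sigma'^\top A_0\sigma'$, which must then also be $\lesssim\varepsilon^2k^{-1/3}$. Together with (A9), this gives
$$N_{[t-\rho,t+\rho]}(r)\lesssim\varepsilon k^{-1/6}.$$

Take $\omega=k^{-5/6}\le\rho$. By (5), $r^*(t)$ differs from its average over $[t-\omega,t+\omega]$ by
$$\lesssim\omega^{1/2}\varepsilon k^{-1/6}=\varepsilon k^{-7/12}.$$
With $G$ as in Proposition 5, the average of $a^\top r^*$ is $\langle r,G\rangle=\langle r,G-\mathrm{pr}_kG\rangle$. By (12) its absolute value is $\lesssim\varepsilon(k^{-7/12}+\delta^{1/2})$. ∎
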